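\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\io}{\int_\Omega}
\newcommand{\us}{u_\star}
\newcommand{\vs}{v_\star}
\newcommand{\Us}{U_\star}
\newcommand{\tmax}{T_{\max}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An invariant triangle and large global classical solutions in a population model with predator- and prey-taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
This paper concerns the Neumann problem for
\[
\begin{cases}
u_t=D_1\Delta u-\chi_1\nabla\cdot(u\nabla v)+u(\lambda_1-\mu_1u+a_1v),\\
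v_t=D_2\Delta v+\chi_2\nabla\cdot(v\nabla u)+v(\lambda_2-\mu_2v-a_2u)
\end{cases}\tag{$\star$}
\]
in smooth, bounded domains of any dimension. Global classical solutions have previously been constructed near steady states or for sufficiently weak taxis. We prove that they exist under the explicit condition
\[
\chi_2u_0+\chi_1v_0\le D_2-D_1,
\]
provided the kinetics do not point out of the triangle it defines. These solutions obey a gradient bound independent of the data. They converge to the stable constant state if there are no kinetics, and also if $\chi_2a_1<\chi_1a_2+2\sqrt{\chi_1\chi_2\mu_1\mu_2}$ and $D_2$ is large.

For arbitrary parameters, we extend Fuest's stability theorem from $n\le3$ and $W^{2,2}$-small perturbations to all dimensions and bounded data of small oscillation, and we determine the exact convergence rates.

\textbf{AMS Classification (2020):} 35K51 (primary); 35B35, 35B53, 92D25 (secondary)
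\end{abstract}

\section{Introduction}
Pursuit of prey by predators and evasion of predators by prey were modelled in \cite{TBHB} by cross-diffusion terms of opposite signs. For a predator density $u$ and a prey density $v$, this leads to
\begin{equation}\label{P}
\begin{cases}
u_t=D_1\Delta u-\chi_1\nabla\cdot(u\nabla v)+f(u,v)&\text{in }\Omega\times(0,\infty),\\
v_t=D_2\Delta v+\chi_2\nabla\cdot(v\nabla u)+g(u,v)&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth, bounded domain, $D_1,D_2,\chi_1,\chi_2>0$,
\[
f(u,v)=u(\lambda_1-\mu_1u+a_1v),\qquad g(u,v)=v(\lambda_2-\mu_2v-a_2u),
\]
and we always assume one of
\begin{gather}
\lambda_1=\lambda_2=\mu_1=\mu_2=a_1=a_2=0,\tag{H1}\\
\lambda_1,\lambda_2\ge0\quad\text{and}\quad\mu_1,\mu_2,a_1,a_2>0.\tag{H2}
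\end{gather}

If one taxis term is dropped, the diffusion matrix is triangular and scalar parabolic theory is available; see for instance \cite{JW,WWS}. Much less is known when both are present. Tao and Winkler \cite{TW1,TW2} constructed and analysed global weak solutions for $n=1$. Weak solutions for variants with nonlinear diffusion and saturated taxis were obtained in \cite{F2}.

The closest result on classical solutions is due to Fuest \cite[Theorem~1.1]{F}. For $n\le3$, he proved that data sufficiently close in $W^{2,2}(\Omega)$ to a certain constant state generate global solutions converging to it. Wang and Wang \cite{WW} obtained bounded classical solutions in any dimension, in a model with predator mortality, if $\chi_1$ and $\chi_2$ are small in terms of the $C^{2+\alpha}$ norms of the data. Jin and Wang \cite{JinW} treated $H^2$-small data on $\R^n$, $n\le3$. These three results are perturbative, and we know of no other kind of result on global classical solvability, even for $n=1$.

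\paragraph{Main results.}
Throughout, we assume that
\begin{equation}\label{data}
u_0,v_0\in W^{1,p}(\Omega)\ \text{are nonnegative, for some }p>n.
\end{equation}
None of our estimates depends on this norm. With $U=(u,v)$ and $F=(f,g)$, the system reads
\[
U_t=\nabla\cdot(A(U)\nabla U)+F(U),\qquad A(U)=\begin{pmatrix}D_1&-\chi_1u\\ \chi_2v&D_2\end{pmatrix}.
\]
A bar denotes the mean over $\Omega$. As in \cite{F}, let $\Us=(\us,\vs)$ be $\overline{U_0}$ under (H1), and under (H2) let
\begin{equation}\label{Us}
\Us=\begin{cases}
\dfrac{(\lambda_1\mu_2+\lambda_2a_1,\ \lambda_2\mu_1-\lambda_1a_2)}{\mu_1\mu_2+a_1a_2}&\text{if }\lambda_2\mu_1>\lambda_1a_2,\\[2mm]
(\lambda_1/\mu_1,\,0)&\text{if }\lambda_2\mu_1\le\lambda_1a_2.
\end{cases}
\end{equation}
We call the case (H2) with $\lambda_2\mu_1=\lambda_1a_2$ \emph{degenerate}, and there set $\Theta(t)=(1+t)^{-1}$. Otherwise, let $0=\sigma_0<\sigma_1\le\dots$ be the Neumann eigenvalues of $-\Delta$, and consider the matrices
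\[
L_j=F'(\Us)-\sigma_jA(\Us),\qquad j\ge1\text{ under (H1)},\quad j\ge0\text{ under (H2)}.
\]
Let $-\omega<0$ be the largest real part of their eigenvalues. Set $\ell=1$ if it is attained by a nondiagonalizable $L_j$, and $\ell=0$ if not. Then put $\Theta(t)=(1+t)^\ell e^{-\omega t}$.

Our first theorem replaces closeness to $\Us$ by an explicit pointwise inequality.

\begin{theorem}\label{T1}
Let $n\in\N$, $\delta:=D_2-D_1>0$ and $\Sigma:=\{(u,v)\in[0,\infty)^2:\chi_2u+\chi_1v\le\delta\}$.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{edge}
\chi_2f(u,v)+\chi_1g(u,v)\le0\quad\text{for all }(u,v)\in\Sigma\text{ with }\chi_2u+\chi_1v=\delta,
\end{equation}
which is trivial under \textup{(H1)}. Then there is $K>0$ such that, for all data satisfying \eqref{data} and
\[
\chi_2u_0+\chi_1v_0\le D_2-D_1\quad\text{in }\Omega,
\]
the problem \eqref{P} has a unique global classical solution
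\[
u,v\in C^0([0,\infty);W^{1,p}(\Omega))\cap C^\infty(\overline\Omega\times(0,\infty)).
\]
It takes values in $\Sigma$ and satisfies
\begin{equation}\label{univ}
\|\nabla U(t)\|_{L^\infty(\Omega)}\le K(1+t^{-1/2})\quad\text{for all }t>0.
\end{equation}
\item Under \textup{(H1)}, each of these solutions satisfies
\begin{equation}\label{conv}
\|U(t)-\Us\|_{C^k(\overline\Omega)}=O(\Theta(t))\quad\text{as }t\to\infty,\text{ for all }k\in\N.
\end{equation}
\item Suppose \textup{(H2)} and
\begin{equation}\label{kin}
\chi_2a_1<\chi_1a_2+2\sqrt{\chi_1\chi_2\mu_1\mu_2}.
\end{equation}
There is $\delta_0>0$, depending only on $\Omega$ and the coefficients other than $D_2$, such that if $\delta\ge\delta_0$, then \eqref{edge} holds and every solution from \textup{(i)} with $u_0\not\equiv0$ and $v_0\not\equiv0$ satisfies \eqref{conv}.
\end{enumerate}
\end{theorem}

Thus, under (H1), or under (H2) with \eqref{kin}, the basin of attraction of $\Us$ contains any given nontrivial data once the single coefficient $D_2$ is large enough.

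\begin{remark}\label{R}
Put $\alpha_1=\delta\mu_1/\chi_2-\lambda_1$ and $\alpha_2=\delta\mu_2/\chi_1-\lambda_2$. Then \eqref{edge} is equivalent to
\[
\alpha_1,\alpha_2\ge0\quad\text{and}\quad\lambda_1+\lambda_2+\delta\Big(\frac{a_1}{\chi_1}-\frac{a_2}{\chi_2}\Big)\le2\sqrt{\alpha_1\alpha_2}.
\]
The level $D_2-D_1$ is the only one for which the bound on $\chi_2u+\chi_1v$ propagates. Indeed, assume (H1), let $\chi_2u_0+\chi_1v_0\equiv s\ne D_2-D_1$, and suppose $\chi_2u+\chi_1v\le s$ for small times. Mass conservation forces equality. Then \eqref{weq} below gives $\Delta v\equiv0$, so the data are constant. Moreover, $A(U)$ has nonreal eigenvalues exactly when $4\chi_1\chi_2uv>\delta^2$, and $\Sigma$ touches this region at the midpoint of its slanted edge.
\end{remark}

The second theorem holds for all parameters. With the Neumann heat semigroup, put
\[
[\varphi]:=\sup_{0<t\le1}\sqrt t\,\|\nabla e^{t\Delta}\varphi\|_{L^\infty(\Omega)}.
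\]
This is a seminorm of $B^0_{\infty,\infty}$ type, and $[\varphi]\le C\|\varphi-c\|_{L^\infty(\Omega)}$ for every constant $c$.

\begin{theorem}\label{T2}
Let $n\in\N$ and $M>0$. Under \textup{(H1)}, fix the mean $\Us=\overline{U_0}$. There are $\eps>0$ and $K_k>0$, $k\in\N$, with the following property. Let the data satisfy \eqref{data},
\[
\|U_0\|_{L^\infty(\Omega)}\le M\quad\text{and}\quad[U_0]\le\eps.
\]
Under \textup{(H2)}, assume also that $\overline{u_0}\ge1/M$ if $\us>0$ and that $\overline{v_0}\ge1/M$ if $\vs>0$. Then the classical solution of \eqref{P} is global. With $\varrho:=|\overline{U_0}-\Us|+[U_0]$, it satisfies
\begin{equation}\label{rate}
\|U(t)-\Us\|_{C^k(\overline\Omega)}\le\begin{cases}K_k\varrho\,(1+\varrho t)^{-1}&\text{in the degenerate case},\\ K_k\varrho\,\Theta(t)&\text{otherwise}\end{cases}
\end{equation}
for all $t\ge1$. These rates are exact:
\begin{enumerate}
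\item In the nondegenerate case, assuming $\us,\vs>0$ under \textup{(H1)}, there are smooth data arbitrarily close to $\Us$ for which $\inf_{t>0}\|U(t)-\Us\|_{L^1(\Omega)}/\Theta(t)>0$.
\item In the degenerate case, if $u_0\not\equiv0$ and $v_0\not\equiv0$, then uniformly in $\Omega$
\begin{equation}\label{lim}
\lim_{t\to\infty}t\,(U(t)-\Us)=\begin{cases}\dfrac{(a_1,\mu_1)}{\mu_1\mu_2+a_1a_2}&\text{if }\lambda_1>0,\\[2mm]
\text{the state \eqref{Us} for }\lambda_1=\lambda_2=1&\text{if }\lambda_1=0.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

This removes the restriction $n\le3$ discussed in \cite[Section~6]{F}. It requires no smallness of derivatives or of $\overline{U_0}-\Us$, and it proves the optimality of the rates suggested in \cite[Remark~1.2]{F}.

\paragraph{Main ideas.}
Our starting point is that $w:=D_2-D_1-\chi_2u-\chi_1v$ satisfies
\begin{equation}\label{weq}
w_t=\nabla\cdot\big((D_1+\chi_1v)\nabla w-\chi_1w\nabla v\big)-(\chi_2f+\chi_1g).
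\end{equation}
Hence $w$ remains nonnegative, like the density of a third species. For strongly coupled systems, however, boundedness does not in general imply regularity. The main step is therefore a Liouville theorem for ancient solutions with values in $\Sigma$ (Lemma~\ref{liou}). An explicit Riemann invariant confines their large-scale limits to a curve, and on that curve the system becomes a scalar equation. Rescaling then yields \eqref{univ}. For Theorem~\ref{T1}(iii) we use a further entropy, which for $\chi_1=\chi_2=1$ is $\io(v\log v+w\log w)$.

Several tools come from earlier work. Invariant regions bounded by characteristic curves go back to \cite{CCS} and were used for cross-diffusion in \cite{Ku}. Regularity via a scalar function whose gradient is a left eigenvector of $A$ appears in \cite{Wi,LN}, and characteristic comparison functions were recently used for the SKT system in \cite{BGZ}. Lemma~\ref{exc} follows \cite{GS}, with a regularized entropy as in \cite{BRZ}. Lemma~\ref{har} adapts Moser's logarithmic estimate \cite{M}. The entropy $\io(\chi_2u\log u+\chi_1v\log v)$ is central to \cite{TW1,TW2}. The short-time step for Theorem~\ref{T2} adapts the freezing of coefficients in scale-invariant norms; compare \cite{KL} and, for Besov data on $\R^n$, \cite{CHN}.

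\section{Preliminaries}
\paragraph{Local existence.}
We quote \cite[Lemma~2.1]{F}, which rests on \cite{A}.

\begin{lemma}\label{loc}
For data as in \eqref{data}, there are $\tmax\in(0,\infty]$ and a unique classical solution
\[
u,v\in C^0([0,\tmax);W^{1,p}(\Omega))\cap C^\infty(\overline\Omega\times(0,\tmax))
\]
of \eqref{P}, which is nonnegative. If $\tmax<\infty$, then $\limsup_{t\nearrow\tmax}\|U(t)\|_{C^\alpha(\overline\Omega)}=\infty$ for all $\alpha\in(0,1)$.
\end{lemma}

By the strong maximum principle, a component with nontrivial data is positive for $t>0$.

\paragraph{Conventions.}
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, and $Z:=U-\overline U$. Constants $C,c>0$ may depend on $\Omega$, the coefficients, $\Us$ and the quantities fixed in the statement at hand, but not otherwise on the data. On $[0,\infty)^2$ the matrix $A(U)$ has positive trace and determinant, so its eigenvalues have positive real parts.

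\paragraph{The kinetic system.}
Under (H1), $\overline U$ is constant. Under (H2), Jensen's inequality shows that $m:=a_2\overline u+a_1\overline v$ satisfies
\begin{equation}\label{mass}
m'\le(\lambda_1+\lambda_2)m-cm^2,
\end{equation}
with $c$ independent of $D_1,D_2$. Since $u,v\ge0$, the means $X=\overline U$ solve
\begin{equation}\label{ode}
X_1'=X_1(\lambda_1-\mu_1X_1+a_1X_2+r_1),\qquad X_2'=X_2(\lambda_2-\mu_2X_2-a_2X_1+r_2)
\end{equation}
with $|r|\le C\|Z\|_\infty$. Under (H2) we use the classical Lyapunov function
\[
Y(u,v):=a_2\Big(u-\us-\us\log\frac u\us\Big)+a_1\Big(v-\vs-\vs\log\frac v\vs\Big)\ge0,
\]
omitting a logarithmic term if its prefactor is zero. We have $\lambda_1-\mu_1\us+a_1\vs=0$, and $\vartheta:=\lambda_2-\mu_2\vs-a_2\us\le0$ vanishes if $\vs>0$. Hence
\begin{equation}\label{YF}
Y'(U)\cdot F(U)\le-c_1|U-\Us|^2,\qquad c_1:=\min\{a_2\mu_1,a_1\mu_2\}.
\end{equation}

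\begin{lemma}\label{lyap}
Assume \textup{(H2)}, and let $X\ge0$ solve \eqref{ode} with $Y(X(0))<\infty$. Then
\[
\ddt Y(X)\le-\frac{c_1}2|X-\Us|^2+C|r|^2.
\]
If $r\in L^2\cap L^\infty((0,\infty))$, then $X(t)\to\Us$. For $r=0$, the convergence is uniform on sublevel sets of $Y$.
\end{lemma}
\begin{proof}
The inequality follows from \eqref{YF} and Young's inequality. It shows that $X$, and hence $X'$, is bounded and that $X-\Us\in L^2((0,\infty))$. Thus $X\to\Us$. For $r=0$, $Y(X)$ decreases at a uniformly positive rate outside any neighbourhood of $\Us$.
\end{proof}

\paragraph{Regularity.}
For every constant matrix $B$ whose eigenvalues have positive real parts,
\begin{equation}\label{duh}
U(t)=e^{(t-s)B\Delta}U(s)+\int_s^te^{(t-\tau)B\Delta}\Big(\nabla\cdot\big((A(U)-B)\nabla U\big)+F(U)\Big)(\tau)\,\mathrm d\tau.
\end{equation}
Suppose $|U|\le M$ on $[s,t]$ and $t-s\le1$. Taking $B=I$ and using Lemma~\ref{ker}, we get
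\begin{equation}\label{mod}
|U(x,t)-U(y,s)|\le C\big(|x-y|+\sqrt{t-s}\big)\sup_{[s,t]}\|\nabla U\|_\infty+C(t-s).
\end{equation}

\begin{lemma}\label{reg}
Let $M>0$ and $k\in\N$. Suppose $|U|+|\nabla U|\le M$ on $J:=[t-\frac12,t]\subset(0,\tmax)$, and let $X\ge0$ solve $X'=F(X)$ with $|X(t-\frac12)|\le M$. Then
\[
\|U(t)-X(t)\|_{C^k}\le C\sup_J\|U-X\|_2\quad\text{and}\quad\|Z(t)\|_{C^k}\le C\sup_J\|Z\|_2.
\]
In particular, taking $X=0$, we have $\|U(t)\|_{C^k}\le C$.
\end{lemma}
\begin{proof}
By \eqref{mod}, $A(U)$ is uniformly H\"older continuous, and $U_t-A(U)\Delta U$ is bounded. The Neumann condition is complementing for this operator. So the local $L^s$ and Schauder estimates for parabolic systems (\cite{S}, \cite[Chapter~VII]{LSU}) bound all derivatives of $U$ on $[t-\frac14,t]$.

There, $W=U-X$ solves a linear system $W_t=\nabla\cdot(A(U)\nabla W)+B(x,t)W$ with uniformly smooth coefficients, and the same estimates give the first claim. For the second, choose $X(t-\frac12)=\overline U(t-\frac12)$. Gronwall's lemma then gives $|X-\overline U|\le C\sup_J\|Z\|_2$ on $J$.
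\end{proof}

\section{Estimates within $\Sigma$}\label{S3}
In this section we assume $\delta>0$ and \eqref{edge}.

\subsection{Invariance}
\begin{lemma}\label{inv}
If $U_0$ takes values in $\Sigma$, then so does $U(t)$ for all $t<\tmax$.
\end{lemma}
\begin{proof}
Since $D_2-\chi_2u=D_1+\chi_1v+w$, we have
\[
\chi_2(D_1\nabla u-\chi_1u\nabla v)+\chi_1(D_2\nabla v+\chi_2v\nabla u)=-(D_1+\chi_1v)\nabla w+\chi_1w\nabla v.
\]
This proves \eqref{weq}. Fix $T<\tmax$; in this proof, constants may depend on the solution. Where $w<0$, the point $\delta U/(\delta-w)$ lies on the slanted edge of $\Sigma$, within distance $C|w|$ of $U$. So \eqref{edge} gives $\chi_2f+\chi_1g\le Cw_-$ there, for $t\le T$.

Take smooth convex functions $\beta_\eps$ converging to the negative part, with $\beta_\eps=0$ on $[0,\infty)$, $\beta_\eps'=-1$ on $(-\infty,-\eps]$ and $\beta_\eps''\le2/\eps$. By \eqref{weq} and Young's inequality,
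\[
\ddt\io\beta_\eps(w)\le C\io\beta_\eps''(w)w^2|\nabla v|^2+C\io w_-\le C\eps\io|\nabla v|^2+C\io w_-.
\]
Letting $\eps\to0$, we get $\io w_-(t)\le e^{CT}\io w_-(s)$ for $0<s<t\le T$. Now let $s\to0$.
\end{proof}

\subsection{A Liouville theorem}\label{S32}
Replacing $(u,v,t)$ by $(\chi_2u/\delta,\chi_1v/\delta,\delta t)$ turns the system without kinetics into
\begin{equation}\label{N}
u_t=\nabla\cdot J_1,\quad v_t=\nabla\cdot J_2,\qquad J_1:=d\nabla u-u\nabla v,\quad J_2:=(d+1)\nabla v+v\nabla u,
\end{equation}
where $d=D_1/\delta$. The triangle becomes $\Sigma=\{u,v\ge0,\ u+v\le1\}$. We use these variables throughout this subsection.

An \emph{ancient solution} is a solution $V=(u,v)\in C^{2,1}(\R^n\times(-\infty,0];\Sigma)$ of \eqref{N}. We set
\[
Q_r:=B_r(0)\times(-r^2,0],\qquad E(V,r):=\min_{c\in\R^2}\fint_{Q_r}|V-c|^2,
\]
and, for $L\ge1$,
\[
S_r^+:=(-Lr,Lr)^n\times(-\tfrac12r^2,0),\qquad S_r^-:=(-Lr,Lr)^n\times(-2r^2,-\tfrac32r^2).
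\]

\begin{lemma}\label{exc}
Every ancient solution satisfies
\begin{equation}\label{cac}
\int_{Q_r}|\nabla V|^2\le Cr^nE(V,2r)\le Cr^n\quad\text{for all }r>0.
\end{equation}
If $\liminf_{R\to\infty}E(V,R)=0$, then $V$ is constant.
\end{lemma}
\begin{proof}
Let $h(u,v):=(u+d)\log(u+d)+(v+d)\log(v+d)$. The quadratic form of $h''A$ is
\begin{equation}\label{hA}
\frac d{u+d}\xi^2+\frac{d(v-u)}{(u+d)(v+d)}\xi\eta+\frac{d+1}{v+d}\eta^2.
\end{equation}
It is uniformly positive definite on $\Sigma$, because $d^2(v-u)^2\le d(u+d)(v+d)$. For $c\in\Sigma$, the function $h(V)-h(c)-h'(c)(V-c)$ is comparable to $|V-c|^2$. Testing with $(h'(V)-h'(c))\zeta^2$, where $\zeta$ is a standard cutoff, therefore gives \eqref{cac}.

By interior estimates, there is $\theta\in(0,\frac14)$ such that $E(W,\theta)\le\frac12$ whenever $c\in\Sigma$, $W_t=A(c)\Delta W$ in $Q_{1/2}$ and $\int_{Q_{1/2}}|W|^2\le|Q_1|$. We claim that for some $\eps_0>0$,
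\begin{equation}\label{dec}
E(V,r)\le\eps_0\quad\text{implies}\quad E(V,\theta r)\le E(V,r).
\end{equation}
Otherwise, after scaling, there are ancient solutions with $0<E_j:=E(V_j,1)\to0$ and $E(V_j,\theta)>E_j$. Let $c_j$ be the mean of $V_j$ over $Q_1$, and put $W_j:=(V_j-c_j)/\sqrt{E_j}$. Then $\partial_tW_j=\nabla\cdot(A(V_j)\nabla W_j)$. By \eqref{cac} and the Aubin--Lions lemma, along a subsequence $c_j\to c$, $W_j\to W$ in $L^2(Q_{1/2})$ and $\nabla W_j\rightharpoonup\nabla W$. Since $A(V_j)\to A(c)$ in $L^2(Q_1)$, the limit solves $W_t=A(c)\Delta W$. But $E(W,\theta)\ge1$, a contradiction.

Iterating \eqref{dec} gives $E(V,r)\le\theta^{-n-2}E(V,R)$ whenever $r\le R$ and $E(V,R)\le\eps_0$. The last assertion follows.
\end{proof}

Next we construct the Riemann invariant. On $\Sigma$, put
\[
\kappa:=\sqrt{1-4uv},\qquad q:=\frac{2u}{1+\kappa},\qquad\Lambda:=d+qv.
\]
Since $\kappa\ge|1-2u|$, we have $q\in[0,1]$. Direct computation gives
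\begin{equation}\label{q}
u=q-q^2v,\qquad\kappa=1-2qv,\qquad1-u-v=(1-q)\big(1-(1+q)v\big).
\end{equation}
In particular $qv\le\frac12$. If $q<1$, then $v\le1/(1+q)$, and so $\kappa\ge(1-q)/2$. For $u>0$ define
\[
\psi:=-\log q-(1-q)\Big(\frac uq+v\Big)=-\log q-(1-q)\big(1+(1-q)v\big).
\]
This function is continuous on $\Sigma\cap\{u>0\}$ and smooth near each point with $0<q<1$. If $q=1$, then $\psi=0$ and $u+v=1$. If $q<1$, then $\psi\ge-\log q-2\frac{1-q}{1+q}>0$. Since $u\le q\le2u$, we also have
\begin{equation}\label{psi}
\psi\le-\log q\quad\text{and}\quad|\psi+\log u|\le3.
\end{equation}

\begin{lemma}\label{sub}
Let $\psi_0>0$ and $k:=d^{-1}(1-e^{-\psi_0})^{-3}$. For every ancient solution with $u>0$, the function $\phi:=\exp(k\max\{\psi(V),\psi_0\})$ is a weak subsolution of $\phi_t=\nabla\cdot(\Lambda(V)\nabla\phi)$.
\end{lemma}
\begin{proof}
We work where $q<1$. By \eqref{q}, the first expression for $\psi$ has vanishing partial derivative with respect to $q$. Thus
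\begin{equation}\label{dpsi}
\psi_u=1-\frac1q,\qquad\psi_v=q-1.
\end{equation}
Put $N:=\nabla u/q+\nabla v$ and $P:=\nabla u/q+q\nabla v$. From \eqref{q} and \eqref{dpsi},
\[
\nabla\psi=-(1-q)N,\qquad\nabla q=\frac q\kappa P,\qquad\frac{J_1}q+J_2=\Lambda N.
\]
Hence $\psi_uJ_1+\psi_vJ_2=\Lambda\nabla\psi$, and
\[
\psi_t-\nabla\cdot(\Lambda\nabla\psi)=-\nabla q\cdot\Big(\frac{J_1}{q^2}+J_2\Big)=-\frac P\kappa\cdot\big(\Lambda N-(1-q)J_2\big).
\]
We insert $(1-q)\nabla v=N-P$ and the identity
\begin{equation}\label{J2}
J_2=(d+1-qv)\nabla v+v(\nabla u+q\nabla v).
\end{equation}
This gives
\[
\psi_t-\nabla\cdot(\Lambda\nabla\psi)=-\frac{(d+1-qv)|P|^2-\big(1-(1+q)qv\big)P\cdot N}\kappa\le\frac{|N|^2}{2\kappa}\le\frac{|\nabla\psi|^2}{(1-q)^3},
\]
where we used $d+1-qv\ge\frac12$ and $0\le1-(1+q)qv\le1$.

On $\{\psi>\psi_0\}$ we have $q\le e^{-\psi_0}$, so the right-hand side is at most $k\Lambda|\nabla\psi|^2$. Thus $e^{k\psi}$ is a classical subsolution there. Approximating $\max\{\cdot,e^{k\psi_0}\}$ by smooth convex functions which are constant below $e^{k\psi_0}$ proves the claim.
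\end{proof}

The function $\phi$ is unbounded if $\inf u=0$. In that case we use a weak Harnack inequality for $u$ itself.

\begin{lemma}\label{har}
For each $L\ge1$ there are $b,C>0$ such that every ancient solution with $u>0$ satisfies
\[
\fint_{S_r^-}u^b\le C\inf_{Q_{r/2}}u^b\quad\text{for all }r>0.
\]
\end{lemma}
\begin{proof}
The function $z:=-\log u$ solves
\[
z_t=\nabla\cdot(d\nabla z+\nabla v)-d|\nabla z|^2-\nabla z\cdot\nabla v.
\]
Let $\mathcal C$ be a cube of side $2Lr$, and let $t_0\le-r^2$. Choose a standard cutoff $\zeta(x)$ which is constant on $\mathcal C$, is supported in the doubled cube, has convex superlevel sets, and is normalized by $\int\zeta^2=1$. Put $\hat z(t):=\int z\zeta^2$. Young's inequality and the weighted Poincar\'e inequality \cite[Lemma~3]{M} give
\[
\hat z'+\frac c{r^2}\fint_{\mathcal C}(z-\hat z)^2\le\xi(t):=\frac C{r^2}+C\int|\nabla v|^2\zeta^2.
\]
Applying \eqref{cac} to a translate of $V$ shows $\int_{t_0-r^2}^{t_0+r^2}\xi\le C$.

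Let $a:=\hat z(t_0)$, and for $t\in[t_0,t_0+r^2]$ set $y(t):=1+a-\hat z(t)+\int_{t_0}^t\xi$. Then
\[
y(t_0)=1,\qquad y'\ge\frac c{r^2}\fint_{\mathcal C}(z-\hat z)^2,\qquad z-a\le(z-\hat z)-y+C.
\]
Since $\sqrt{(s-y)_+}\le s^2y^{-3/2}$ for $s\in\R$ and $y>0$, we obtain
\[
\fint_{\mathcal C\times(t_0,t_0+r^2)}\sqrt{(z-a)_+}\le C+C\int_{t_0}^{t_0+r^2}\frac{y'}{y^{3/2}}\le C.
\]
The same argument with $y(t):=1+\hat z(t)-a+\int_t^{t_0}\xi$ bounds the mean of $\sqrt{(a-z)_+}$ over $\mathcal C\times(t_0-r^2,t_0)$. Lemma~\ref{JN} now gives $b>0$ with
\[
\fint_{S_r^+}u^{-b}\ \fint_{S_r^-}u^b\le C.
\]
Finally, take $\psi_0=1$ in Lemma~\ref{sub}. By \eqref{psi}, the subsolution $\phi$ is comparable to $u^{-k}$. Lemma~\ref{scal}(ii) with exponent $b/k$ yields $\sup_{Q_{r/2}}u^{-b}\le C\fint_{S_r^+}u^{-b}$, which completes the proof.
\end{proof}

\begin{lemma}\label{liou}
Every ancient solution is constant.
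\end{lemma}
\begin{proof}
By \eqref{cac} and the Aubin--Lions lemma, there are $R_j\to\infty$ such that $V(R_jx,R_j^2t)$ converges in $L^2(Q_r)$ for every $r$, with weakly convergent gradients. The limit $\tilde V=(\tilde u,\tilde v)$ is a weak solution of \eqref{N} with values in $\Sigma$. We claim that
\begin{equation}\label{curve}
\nabla\tilde u+q(\tilde V)\nabla\tilde v=0\quad\text{a.e.}
\end{equation}
Note that the sets $S_r^-$, for $r>0$ and $L\ge1$, cover $\R^n\times(-\infty,0)$.

\emph{Case 1: $\inf u=0$.} If $u$ vanishes somewhere, it vanishes at all earlier times by the strong maximum principle. If not, Lemma~\ref{har} gives $\fint_{S_r^-}u^b\to0$ as $r\to\infty$, for each $L$. Either way $\tilde u=0$, so $q(\tilde V)=0$ and \eqref{curve} holds.

\emph{Case 2: $\inf u>0$ and $\psi(V)\equiv0$.} Then $q\equiv1$ and $u+v\equiv1$, which gives \eqref{curve}.

\emph{Case 3: $\inf u>0$ and $\psi^*:=\sup\psi(V)>0$.} Here $\psi^*<\infty$ by \eqref{psi}. Take $\psi_0=\psi^*/2$ in Lemma~\ref{sub}. Then $\sup\phi-\phi$ is a nonnegative supersolution with infimum zero. By Lemma~\ref{scal}(i), its mean over $S_r^-$ tends to zero as $r\to\infty$, for each $L$. Hence $\psi(\tilde V)=\psi^*$ a.e. This level set is a compact subset of $\{0<q<1\}$, so the chain rule and \eqref{dpsi} give \eqref{curve}.

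By \eqref{J2} and \eqref{curve}, $\tilde v$ is a bounded weak solution of the uniformly parabolic scalar equation
\[
\tilde v_t=\nabla\cdot\big((d+1-q(\tilde V)\tilde v)\nabla\tilde v\big).
\]
It is therefore constant, by Lemma~\ref{scal}(iii). Then \eqref{curve} and \eqref{N} show that $\tilde u$ is constant too. Consequently $E(V,R_j)\to0$, and Lemma~\ref{exc} applies.
\end{proof}

\subsection{The gradient bound}
\begin{lemma}\label{grad}
There is $K>0$ such that every solution with values in $\Sigma$ satisfies $\min\{\sqrt t,1\}\|\nabla U(t)\|_\infty\le K$ on $(0,\tmax)$.
\end{lemma}
\begin{proof}
By considering $U(s+\cdot)$ and letting $s\to0$, it suffices to treat solutions smooth on $\overline\Omega\times[0,T]$. Suppose there are such solutions $U_j$ for which the maximum of $\min\{\sqrt t,1\}|\nabla U_j|$, attained at $(x_j,t_j)$, tends to infinity. Put $r_j:=|\nabla U_j(x_j,t_j)|^{-1}$. Then $r_j\to0$ and $t_j/r_j^2\to\infty$. The functions
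\[
V_j(x,t):=U_j(x_j+r_jx,t_j+r_j^2t),\qquad-\tfrac34t_jr_j^{-2}\le t\le0,
\]
solve the system with kinetics $r_j^2F$. They satisfy $|\nabla V_j|\le2$ and $|\nabla V_j(0,0)|=1$, and by \eqref{mod} they are locally uniformly H\"older continuous.

Along a subsequence, the domains $(\Omega-x_j)/r_j$ converge locally smoothly to $\R^n$ or to a half-space. The local estimates quoted in Lemma~\ref{reg} are therefore uniform in $j$. So a subsequence converges locally in $C^{2,1}$, up to the boundary, to a solution without kinetics. In the half-space case the limit satisfies the Neumann condition, and we reflect it evenly. After the normalization of Subsection~\ref{S32}, we have a nonconstant ancient solution. This contradicts Lemma~\ref{liou}.
\end{proof}

\section{Deriving bounds for solutions of small oscillation}
In this section $D_1,D_2>0$ are arbitrary.

\subsection{Finite time intervals}
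\begin{lemma}\label{short}
For each $M>0$ there are $\eps_1,\tau\in(0,1]$ such that $\|U_0\|_\infty<M$ and $[U_0]<\eps_1$ imply $\tmax>\tau$ and
\[
\|U(t)\|_\infty\le M+1,\qquad\sqrt t\,\|\nabla U(t)\|_\infty\le C[U_0]\quad\text{for }t\in(0,\tau].
\]
\end{lemma}
\begin{proof}
Since $U(s)\to U_0$ uniformly as $s\to0$, a time shift lets us assume that $U$ is smooth up to $t=0$. Let $T<\min\{\tmax,1\}$ be such that $|U|\le M+2$ on $[0,T]$, and put $m:=\sup_{t\le T}\sqrt t\|\nabla U(t)\|_\infty$. From \eqref{duh} with $B=I$,
\begin{equation}\label{b1}
\|U(t)\|_\infty\le M+c_2(m+T)\quad\text{for }t\le T.
\end{equation}
Fix $(x,t)$ with $0<t\le T$, and put $B:=A(U(x,t))$. Taking the geometric mean of \eqref{mod} and the trivial bound gives
\[
|A(U(y,s))-B|\le C(m+T)^{1/2}\Big(\frac{|x-y|+\sqrt{t-s}}{\sqrt s}\Big)^{1/2}\quad\text{for }0<s<t.
\]
Use \eqref{duh} on $[0,t-h]$, apply $\nabla e^{hB\Delta}$, evaluate at $x$, and let $h\to0$. The left-hand side tends to $\nabla U(x,t)$, because $U$ is smooth and satisfies the Neumann condition. Lemma~\ref{ker} gives
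\[
|\nabla U(x,t)|\le\frac{C[U_0]}{\sqrt t}+Cm(m+T)^{1/2}\int_0^t(t-s)^{-3/4}s^{-3/4}\,\mathrm ds+Cm\int_0^ts^{-1/2}\,\mathrm ds.
\]
After enlarging $c_2$, we conclude that
\begin{equation}\label{b2}
m\le c_2[U_0]+c_2(m+T)^{1/2}m.
\end{equation}
Choose $\tau<1$ with $c_2\sqrt{2\tau}\le\frac12$ and $2c_2\tau\le1$, and set $\eps_1:=\min\{1,\tau/(2c_2)\}$. As long as $m,T\le\tau$, \eqref{b1} and \eqref{b2} improve the bounds to $|U|\le M+1$ and $m\le2c_2[U_0]<\tau$. Since $m$ is continuous in $T$ and vanishes at $T=0$, a continuity argument and Lemma~\ref{loc} finish the proof.
\end{proof}

\begin{lemma}\label{finite}
For $M>0$ and $T\ge1$ there is $\eps_2>0$ such that $\|U_0\|_\infty\le M$ and $[U_0]\le\eps_2$ imply $\tmax>T$ and
\[
\|U(t)\|_\infty\le C,\qquad\|U(t)-X(t)\|_{W^{1,\infty}}\le C[U_0]\,t^{-1/2}\quad\text{for }t\in(0,T].
\]
Here $X'=F(X)$ and $X(0)=\overline{U_0}$.
\end{lemma}
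\begin{proof}
By \eqref{mass}, $|\overline U|\le M_1$ for some $M_1\ge M$ depending only on $M$. Moreover, $\|Z\|_\infty+[U]\le C\|\nabla U\|_\infty$. If $\eps_2$ is small, we may therefore apply Lemma~\ref{short}, with the bound $M_1+1$, successively at the finitely many times $i\tau/2\le T$. This gives the bounds for $U$ and $\nabla U$. In particular $\int_0^T\|Z\|_\infty\le C[U_0]$, so \eqref{ode} and Gronwall's lemma yield $|\overline U-X|\le C[U_0]$.
\end{proof}

\subsection{Stabilization and rates}
On the $j$-th Neumann eigenfunction, $\mathcal L:=A(\Us)\Delta+F'(\Us)$ acts as
\[
L_j=\begin{pmatrix}-\mu_1\us-D_1\sigma_j&(a_1+\chi_1\sigma_j)\us\\-(a_2+\chi_2\sigma_j)\vs&\vartheta-\mu_2\vs-D_2\sigma_j\end{pmatrix},
\]
where $\vartheta=0$ under (H1). Its trace is negative and its determinant is positive if $j\ge1$. The same holds for $j=0$ under (H2) in the nondegenerate case. Since $L_j/\sigma_j\to-A(\Us)$, we have $|e^{tL_j}|\le Ce^{-c\sigma_jt}$ for all $j\ge1$. Parseval's identity therefore gives $\omega_0>0$ with
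\begin{equation}\label{semi}
\|e^{t\mathcal L}\varphi\|_2\le Ce^{-2\omega_0t}\|\varphi\|_2\quad\text{if }\overline\varphi=0.
\end{equation}
In the nondegenerate case it also gives
\begin{equation}\label{semi2}
\|e^{t\mathcal L}\varphi\|_2\le C\Theta(t)\|\varphi\|_2,
\end{equation}
where $\overline\varphi=0$ is required under (H1).

\begin{lemma}\label{stab}
There is $\eta>0$ with the following property. If $1<t_0<\tmax$ and
\[
\varrho_0:=\sup_{[t_0-1,t_0]}\|U-\Us\|_{C^2}\le\eta,
\]
then $\tmax=\infty$, and \eqref{rate} holds for $U(t_0+t)$, $t\ge0$, with $\varrho_0$ in place of $\varrho$. In the degenerate case, \eqref{lim} holds if $u_0\not\equiv0$ and $v_0\not\equiv0$.
\end{lemma}
\begin{proof}
We shift time so that $t_0=0$.

\emph{Step 1: stability.} Let $\eta_1\in(\eta,1)$, and let $[-1,T^*)$ be the maximal interval on which $\|U-\Us\|_{W^{1,\infty}}<\eta_1$. On $[0,T^*)$ we have $Z_t=\mathcal LZ+R$ with $\overline R=0$. By Lemma~\ref{reg},
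\[
\|R(t)\|_2\le C\eta_1\|Z(t)\|_{C^2}\le C\eta_1\sup_{[t-1,t]}\|Z\|_2.
\]
By \eqref{semi}, $m(T):=\sup_{-1\le t\le T}e^{\omega_0t}\|Z(t)\|_2$ satisfies $m\le C\varrho_0+C\eta_1m$. Fixing $\eta_1$ small and using Lemma~\ref{reg} again, we get
\begin{equation}\label{Z}
\|Z(t)\|_{C^k}\le C\varrho_0e^{-\omega_0t}\quad\text{on }[0,T^*).
\end{equation}
Under (H1), $\overline U=\Us$. Under (H2), Lemma~\ref{lyap} gives $Y(\overline U)\le C\varrho_0$, and hence $|\overline U-\Us|\le C\sqrt{\varrho_0}$. For small $\eta$, it follows that $T^*=\tmax=\infty$. Moreover, $\overline U\to\Us$.

\emph{Step 2: the nondegenerate case.} The function $W:=U-\Us$ satisfies $W_t=\mathcal LW+R$, where now
\[
\|R(t)\|_2\le C\|W(t)\|_{C^2}^2\le C\sup_{[t-1,t]}\|W\|_2^2.
\]
Under (H1), $W$ and $R$ have mean zero. We have $\int_0^t\Theta(t-s)\Theta(s)^2\,\mathrm ds\le C\Theta(t)$. So by \eqref{semi2}, the continuous function $m(T):=\sup_{-1\le t\le T}\|W(t)\|_2/\Theta(t_+)$ satisfies $m\le C\varrho_0+Cm^2$. For small $\eta$ this gives $m\le2C\varrho_0$, and Lemma~\ref{reg} yields \eqref{rate}.

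In the degenerate case, \eqref{Z} reduces all claims to $\overline U$, which solves \eqref{ode} with $|r|\le C\varrho_0e^{-\omega_0t}$.

\emph{Step 3: the degenerate case with $\lambda_1>0$.} For small $\eta$ we have $\overline u\ge\us/2>0$. Put $\beta:=\mu_2+a_1a_2/\mu_1$. Subtracting $a_2/\mu_1$ times the equation for $\log\overline u$ from that for $\log\overline v$ gives
\[
\overline v(t)=\overline v(0)b(t)\exp\Big(-\beta\int_0^t\overline v\Big),\qquad b(t):=\Big(\frac{\overline u(t)}{\overline u(0)}\Big)^{a_2/\mu_1}\exp\int_0^t\Big(r_2-\frac{a_2}{\mu_1}r_1\Big).
\]
This is also true if $\overline v(0)=0$. The function $b$ converges and lies between two positive constants. Solving for $\overline v$ yields
\[
\overline v(t)=\frac{\overline v(0)b(t)}{1+\beta\overline v(0)\int_0^tb}.
\]
Thus $\overline v\le C\varrho_0/(1+\varrho_0t)$, and $t\overline v\to1/\beta$ if $v_0\not\equiv0$. Variation of constants in
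\[
(\overline u-\us)'=-\mu_1\overline u\,(\overline u-\us)+\overline u\,(a_1\overline v+r_1)
\]
gives the same bound for $|\overline u-\us|$. If $v_0\not\equiv0$, it also gives $t(\overline u-\us)\to a_1/(\mu_1\beta)$.

\emph{Step 4: the degenerate case with $\lambda_1=0$.} Then $\lambda_2=0$ and $\Us=0$, so \eqref{rate} follows from \eqref{mass}. The function $s\mapsto e^s\overline U(e^s)$ solves \eqref{ode} with $\lambda_1=\lambda_2=1$ and the error $e^sr(e^s)$, which lies in $L^2\cap L^\infty$. Lemma~\ref{lyap} gives \eqref{lim}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}
One estimate is still needed for Theorem~\ref{T1}(iii).

\begin{lemma}\label{ent}
Assume \textup{(H2)} and \eqref{kin}. There is $\delta_0>0$, independent of $D_2$, such that for $\delta\ge\delta_0$ the condition \eqref{edge} holds and every global solution with values in $\Sigma$, $u_0\not\equiv0$ and $v_0\not\equiv0$ satisfies $\int_1^\infty\|U-\Us\|_2^2\,\mathrm dt<\infty$.
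\end{lemma}
\begin{proof}
Passing to $(\chi_2u,\chi_1v)$, we may assume $\chi_1=\chi_2=1$. All constants in this proof are independent of $D_2$.

By \eqref{kin}, $f+g\le C(u+v)-c(u+v)^2$. So there is $R\ge1+\us+\vs$ such that $f+g<0$ for $u+v\ge R$. By \eqref{mass}, we may also arrange that $\overline v\le R$ for large $t$, and we consider only such times. Let $\delta\ge2R$. Then \eqref{edge} holds strictly, so \eqref{weq} and the strong maximum principle give $u,v,w>0$ for $t>0$.

If $\us=0$, then $Y$ is linear and the claim follows from \eqref{YF}. Assume therefore $\us>0$. Put $w_\star:=\delta-\us-\vs$ and $H(s|s_0):=s\log(s/s_0)-s+s_0\ge0$. With $\Gamma:=(a_2\us+a_1\vs)/(4D_1)$ and $\gamma\in(0,1]$ to be chosen, define
\[
\mathcal F:=\io Y(U)+\Gamma\io\big(H(v|\overline v)+H(w|w_\star)\big)+\gamma\io\big(H(u|\us)+H(v|\overline v)\big)\ge0.
\]

\emph{Diffusion and taxis.} These terms contribute
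\[
-\io\Big(\mathcal D_Y+\Gamma\mathcal D+\gamma D_1\frac{|\nabla u|^2}u+\gamma D_2\frac{|\nabla v|^2}v\Big)
\]
to $\mathcal F'$, where
\[
\mathcal D_Y=a_2\us\big(D_1|\nabla\log u|^2-\nabla\log u\cdot\nabla v\big)+a_1\vs\big(D_2|\nabla\log v|^2+\nabla\log v\cdot\nabla u\big).
\]
By \eqref{weq} and $\nabla u=-\nabla v-\nabla w$,
\begin{align*}
\mathcal D&=\frac{D_2-v}v|\nabla v|^2-2\nabla v\cdot\nabla w+\frac{D_1+v}w|\nabla w|^2\\
&=\frac{D_1+u}v|\nabla v|^2+\frac{D_1}w|\nabla w|^2+\frac{|w\nabla v-v\nabla w|^2}{vw}.
\end{align*}
The prey flux is $J:=D_2\nabla v+v\nabla u=(D_1+u)\nabla v+(w\nabla v-v\nabla w)$. The Cauchy--Schwarz inequality gives
\[
|J|^2\le v(D_1+u+w)\mathcal D\le D_2^2\mathcal D,\qquad|\nabla u|^2\le\frac{v+w}{D_1}\mathcal D\le\frac{D_2}{D_1}\mathcal D.
\]
Moreover, $-\nabla\log u\cdot\nabla v\ge-\nabla\log u\cdot J/D_2$. Young's inequality therefore yields
\[
\mathcal D_Y\ge-\frac{a_2\us|J|^2}{4D_1D_2^2}-\frac{a_1\vs|\nabla u|^2}{4D_2}\ge-\Gamma\mathcal D.
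\]
Together with \eqref{YF}, this shows
\begin{align}
\mathcal F'\le{}&-\gamma D_2\io\frac{|\nabla v|^2}v-c_1\|U-\Us\|_2^2-\Gamma\io(f+g)\log\frac w{w_\star}\notag\\
&+\gamma\io f\log\frac u\us+(\Gamma+\gamma)\io g\log\frac v{\overline v}.\label{Fp}
\end{align}

\emph{Kinetics.} Where $u+v\ge R$, we have $f+g<0$ and $w\le w_\star$. Elsewhere $w,w_\star\ge\delta/2$. Hence
\begin{equation}\label{k1}
-(f+g)\log\frac w{w_\star}\le\frac C\delta|U-\Us|^2.
\end{equation}
Next, $f=u\,(a_1(v-\vs)-\mu_1(u-\us))$, so $f\log(u/\us)>0$ is possible only if $u\le C(1+v)$. Using $|u\log(u/\us)|\le C|u-\us|\log(2+u)$, we get
\begin{equation}\label{k2}
f\log\frac u\us\le C|U-\Us|^2+Cv^2\log_+\frac v{2R}.
\end{equation}
For the last term in \eqref{Fp}, put $\mathcal H:=\io H(v|\overline v)=\io v\log(v/\overline v)$ and split
\[
g/v=(\lambda_2-\mu_2\overline v-a_2\us)-\mu_2(v-\overline v)-a_2(u-\us).
\]
The first part contributes at most $\lambda_2\mathcal H$. The second contributes at most $-\frac{\mu_2}2\io v^2\log_+\frac v{2R}$. For the third, we distinguish two regions. Where $v\ge2\overline v$, we use $u\ge0$ and $0\le v\log(v/\overline v)\le4H(v|\overline v)$. Where $v\le2\overline v$, we use $|v\log(v/\overline v)|^2\le4(v-\overline v)^2\le16R\,H(v|\overline v)$. Altogether,
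\begin{equation}\label{k3}
\io g\log\frac v{\overline v}\le C\mathcal H+C\|u-\us\|_2\mathcal H^{1/2}-\frac{\mu_2}2\io v^2\log_+\frac v{2R}.
\end{equation}

Insert \eqref{k1}--\eqref{k3} into \eqref{Fp}. Fix $\gamma$ so small that the contribution of \eqref{k2} is absorbed by $\frac{c_1}4\|U-\Us\|_2^2$ and the last term of \eqref{k3}. Young's inequality then gives
\[
\mathcal F'\le-\gamma D_2\io\frac{|\nabla v|^2}v+C\mathcal H-\Big(\frac{c_1}2-\frac C\delta\Big)\|U-\Us\|_2^2.
\]
The Sobolev and Poincar\'e inequalities on $\Omega$ imply the logarithmic Sobolev inequality $\mathcal H\le C\io|\nabla v|^2/v$; see \cite[Chapters~5 and~6]{BGL}. For large $\delta$ we thus have $\mathcal F'\le-\frac{c_1}4\|U-\Us\|_2^2$, and integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) follows from Lemmas~\ref{loc}, \ref{inv} and~\ref{grad}.

Under (H1), in the variables of Subsection~\ref{S32}, the positivity of \eqref{hA} gives $\ddt\io h(U)\le-c\io|\nabla U|^2$. Poincar\'e's inequality then yields $\int_1^\infty\|U-\Us\|_2^2<\infty$. In the setting of (iii), the same conclusion is Lemma~\ref{ent}.

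By \eqref{univ} and Lemma~\ref{reg}, $U_t$ is bounded for $t\ge1$. Hence $U(t)\to\Us$ in $L^2(\Omega)$, and by Lemma~\ref{reg} also in $C^2(\overline\Omega)$. Lemma~\ref{stab} now gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $X$ be as in Lemma~\ref{finite}. Under (H1), $X\equiv\Us$. Under (H2), the admissible means lie in a sublevel set of $Y$. By Lemma~\ref{lyap}, there is $T\ge2$, independent of the data, such that $|X-\Us|\le\eta/2$ on $[T-1,T]$. For small $\eps$, Lemmas~\ref{finite} and~\ref{reg} and Gronwall's lemma give
\[
\|U(t)-X(t)\|_{C^k}\le C[U_0],\qquad|X(t)-\Us|\le C|\overline{U_0}-\Us|\quad\text{for }t\in[1,T].
\]
After decreasing $\eps$, Lemma~\ref{stab} applies at $t_0=T$ with $\varrho_0\le\min\{\eta,C\varrho\}$. This proves global existence, \eqref{rate} and (ii).

For (i), choose $j$ and $\xi\in\R^2$ with $|e^{tL_j}\xi|\ge c\Theta(t)$ for all $t\ge0$. For a suitable $j$, every $\xi$ outside one line will do. If (H2) holds with $\vs=0$, the matrices $L_j$ are triangular, so $j=0$, and we take $\xi\in(0,\infty)^2$. Let $\varphi_j$ be a corresponding normalized eigenfunction, positive if $j=0$. The data $U_0=\Us+s\xi\varphi_j$ are admissible for small $s>0$ and large $M$.

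With $W=U-\Us$, the vector $b(t):=\io W\varphi_j$ satisfies
\[
|b'-L_jb|\le C\|W\|_\infty\|W\|_{W^{1,\infty}}.
\]
For $t\le1$, the right-hand side is at most $Cs^{3/2}t^{-3/4}$ by Lemma~\ref{finite}. For $t\ge1$, it is at most $Cs^2\Theta(t)^2$ by \eqref{rate}. Therefore $|b(t)|\ge(cs-Cs^{3/2})\Theta(t)$, which proves (i).
\end{proof}

\section{Possible generalizations}
\begin{remark}
Section~\ref{S3} and Lemma~\ref{loc} use only that $f/u$ and $g/v$ are smooth and that \eqref{edge} holds. Theorem~\ref{T1}(i) thus extends to all such kinetics, including those with $\lambda_1<0$ or with Holling-type responses.

It also yields solutions for merely measurable data with values in $\Sigma$. Approximate them by $e^{s\Delta}U_0$, and pass to the limit using \eqref{univ} and Lemma~\ref{reg}. The limit is smooth for $t>0$, and by \eqref{univ} it attains its data weakly. We do not claim uniqueness in that class.
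\end{remark}

\begin{remark}
We have not settled the problem for unrestricted data. Outside $\Sigma$, and in particular whenever $D_2\le D_1$, we obtain global solutions only through Theorem~\ref{T2}. Remark~\ref{R} shows that our invariance argument works at no other level, but it does not show that larger solutions blow up. We also do not know whether \eqref{edge} alone implies convergence under (H2).
\end{remark}

\appendix
\section{Linear estimates}
\begin{lemma}\label{ker}
Let $B$ range over a compact set of real $2\times2$ matrices whose eigenvalues have positive real parts. For $0<t\le1$ and $i,j\in\{0,1\}$, the Neumann kernel $G_B$ of $e^{tB\Delta}$ satisfies
\[
|\nabla_x^i\nabla_y^jG_B(t,x,y)|\le Ct^{-(n+i+j)/2}e^{-c|x-y|^2/t}.
\]
Moreover,
\[
\|e^{tB\Delta}\varphi-\varphi\|_\infty\le C\sqrt t\,\|\nabla\varphi\|_\infty,\qquad\|\nabla e^{tB\Delta}\varphi\|_\infty\le C\min\{\|\nabla\varphi\|_\infty,\ t^{-1/2}[\varphi]\}.
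\]
\end{lemma}
\begin{proof}
For the scalar heat kernel, the bounds with $i+j\le1$ are classical \cite{EI}. The bound with $i=j=0$ extends to complex times in closed subsectors of the right half-plane \cite[Theorem~3.4.8]{D}.

Choose a contour in that half-plane enclosing all the spectra, and $\sigma\in(0,1)$ such that $\operatorname{Re}z>2\sigma$ on it. Then
\[
e^{tB\Delta}=\frac1{2\pi\mathrm i}\oint(z-B)^{-1}e^{\sigma t\Delta}e^{(z-2\sigma)t\Delta}e^{\sigma t\Delta}\,\mathrm dz.
\]
Let $\nabla_x$ act on the first heat factor and $\nabla_y$ on the last. Convolving Gaussians gives the kernel bounds.

The estimates involving $\|\nabla\varphi\|_\infty$ follow because $e^{tB\Delta}$ preserves constants and $|\varphi(x)-\varphi(y)|\le C|x-y|\|\nabla\varphi\|_\infty$. For the remaining one, write $e^{tB\Delta}=e^{t(B-\sigma)\Delta}e^{\sigma t\Delta}$.
\end{proof}

The last two lemmata are known; $Q_r$ and $S_r^\pm$ are as in Subsection~\ref{S32}. The first is part of the De Giorgi--Nash--Moser theory \cite{M,Tr}.

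\begin{lemma}\label{scal}
Consider $\phi_t=\nabla\cdot(a\nabla\phi)$ in $\R^n\times(-\infty,0)$, where $a$ is measurable and $0<a_-\le a\le a_+$. The following hold with constants depending only on $n$, $a_\pm$, $L$ and $s$.
\begin{enumerate}
\item Nonnegative weak supersolutions satisfy $\fint_{S_r^-}\phi\le C\inf_{Q_{r/2}}\phi$.
\item For every $s>0$, nonnegative weak subsolutions satisfy $\sup_{Q_{r/2}}\phi^s\le C\fint_{S_r^+}\phi^s$.
\item Bounded weak solutions are constant.
\end{enumerate}
\end{lemma}

The second is Moser's parabolic John--Nirenberg lemma \cite{M,FG}, applied to $z(Lx,t)$. See \cite{KMY} for arbitrary time lags.

\begin{lemma}\label{JN}
Let $z$ be continuous on $\R^n\times(-\infty,0]$. Suppose that for every $r>0$, every cube $\mathcal C$ of side $2Lr$ and every $t_0\le-r^2$ there is $a\in\R$ with
\[
\fint_{\mathcal C\times(t_0,t_0+r^2)}\sqrt{(z-a)_+}+\fint_{\mathcal C\times(t_0-r^2,t_0)}\sqrt{(a-z)_+}\le A_0.
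\]
Then there are $b,C>0$, depending only on $n$ and $A_0$, such that $\fint_{S_r^+}e^{bz}\ \fint_{S_r^-}e^{-bz}\le C$ for all $r>0$.
\end{lemma}

\end{document}
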